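\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\K{\mathcal{K}}
\def\R{\mathcal{R}}
\def\ind{\mathbf{1}}
\def\eps{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title[Quenched limit theorems for RWRS]
{Necessary and sufficient conditions for quenched limit theorems for random walks in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random walk in random scenery; quenched limit theorem; local time; stable process; domain of attraction}

\begin{document}

\begin{abstract}
A random walk in random scenery is the sum $Z_n$ of the values taken by an i.i.d.\ field $(\xi_x,x\in\ZZ^d)$ at the first $n$ positions of an independent random walk. For an arbitrary walk and an arbitrary scenery, we determine when $Z_n$, with deterministic centering and norming, has a nondegenerate limit law for almost every scenery. This happens if and only if the walk passes an explicit series test and $T\xi_0$ is attracted to a stable law, where $T$ is an independent exponential variable if the walk is recurrent and a geometric one if it is transient. A functional limit theorem then holds. The test is passed by every genuinely multidimensional walk and by the walks in the normal domain of attraction of a symmetric Cauchy law. In particular, the stable limit theorem of Castell, Guillotin-Plantard and P\`ene holds for almost every scenery. The scenery itself need not be attracted to a stable law: for the simple random walk, such exceptions exist exactly in dimensions $3$ and $4$.
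\end{abstract}

\maketitle

\section{Introduction}

Let $S_n:=X_1+\dots+X_n$ be a random walk on $\ZZ^d$ with i.i.d.\ increments and $S_0:=0$. Let $\xi=(\xi_x,x\in\ZZ^d)$ be a family of i.i.d.\ real random variables, independent of $S$. The {\it random walk in random scenery} (RWRS) is
$$Z_n:=\sum_{k=0}^{n-1}\xi_{S_k}=\sum_x\xi_xN_n(x),\qquad N_n(x):=\#\{0\le k<n\ :\ S_k=x\}.$$
We write $\PP$ for the joint ({\it annealed}) law of $(S,\xi)$ and $\PP^\xi:=\PP(\cdot\mid\xi)$ for the {\it quenched} law. We only exclude the trivial cases where $X_1=0$ a.s.\ or $\xi_0$ is a.s.\ constant. When $\EE[\xi_0^2]<\infty$ we take $\EE[\xi_0]=0$, which merely shifts $Z_n$ by a deterministic amount.

The classical limit theorems are annealed. They assume that $X_1$ and $\xi_0$ are attracted to stable laws, of indices $\alpha$ and $\beta$. The cases $\alpha\ne d$ go back to Kesten and Spitzer \cite{KS} and Borodin \cite{Borodin}. For $\alpha=d\in\{1,2\}$, square integrable sceneries were treated in \cite{Bolthausen,DU}. Castell, Guillotin-Plantard and P\`ene \cite[Theorem 1]{CGP} then proved, for $\beta\in(0,2]$ and normal domains of attraction, that the finite-dimensional distributions of $Z_{\floor{nt}}/(n^{1/\beta}(\log n)^{1-1/\beta})$ converge to those of a stable L\'evy process, and that $J_1$-tightness fails if $\beta<2$. The published version of \cite{CGP} also considers the $M_1$-topology.

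Quenched results have been obtained in the following situations.
\begin{itemize}
\item For positive sceneries with $\beta<1$, a close relative of $Z_n$ is the clock of Bouchaud's trap model. Ben Arous and \v Cern\'y \cite{BC} proved its convergence in almost every scenery for the simple random walk in dimension $d\ge2$. Fontes and Mathieu \cite{FM} considered more general walks, and obtained convergence in probability under a condition on the intersection of two independent ranges.
\item For square integrable sceneries, Guillotin-Plantard and Poisat \cite{GP} proved a quenched invariance principle for a class of transient walks. With dos Santos \cite{GPS}, they covered $\alpha=d$ when $\EE[\xi_0^2(\log^+|\xi_0|)^\chi]<\infty$ for some $\chi>0$.
\item For diffusive walks on $\ZZ$, Guillotin-Plantard, Hu and Schapira \cite{GHS} showed that quenched convergence fails.
\end{itemize}
Our aim is to find all the pairs (walk, scenery) for which a quenched limit theorem holds.

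\medskip
\noindent{\bf Quenched functional limit theorem.}\\
Set $G_n(x):=\EE[N_n(x)]$ and
$$g_n:=G_n(0),\qquad r_n:=\frac n{g_n},\qquad I_n:=\sum_xG_n(x)^2,\qquad \eps_n:=\frac{I_n}{ng_n}.$$
Thus $\eps_n$ compares the mean number of intersections of two independent walks with the order of the mean number of self-intersections of one walk. Our condition on the walk is
\begin{equation}\tag{W}\label{W}
\sum_{n\ge1}\frac1n\,e^{-c/\eps_n}<\infty\qquad\text{for every }c>0.
\end{equation}

Let $p$ be the probability that $S$ returns to the origin. We define a random variable $T$ of mean one, independent of $\xi$, as follows. If $p=1$, then $T$ is exponential. If $p<1$, then $\PP(T=(1-p)k)=(1-p)p^{k-1}$ for $k\ge1$. Let $(T_i,\xi^{(i)})_{i\ge1}$ be independent copies of $(T,\xi_0)$. Our condition on the scenery is that there exist $a(k)>0$ and $c(k)\in\RR$ such that
\begin{equation}\tag{S}\label{S}
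\frac1{a(k)}\sum_{i=1}^k\big(T_i\xi^{(i)}-c(k)\big)\quad\text{converges in law to a nondegenerate limit.}
\end{equation}
Here and below, nondegenerate means different from a Dirac mass. The limit in \eqref{S} is stable, of some index $\beta\in(0,2]$. We denote by $Y$ the L\'evy process having this law at time $1$.

\begin{thm}\label{main}
For any walk and any scenery, the following are equivalent.
\begin{itemize}
\item[(i)] There are deterministic $B_n>0$ and $C_n\in\RR$ such that, for almost every $\xi$, the law of $(Z_n-C_n)/B_n$ under $\PP^\xi$ converges weakly to a nondegenerate law, which may depend on $\xi$.
\item[(ii)] Conditions \eqref{W} and \eqref{S} hold.
\end{itemize}
In this case, set $a_n:=a(\floor{r_n})$ and $c_n:=c(\floor{r_n})$. For almost every $\xi$, the processes
\begin{equation}\label{defW}
W_n(t):=\frac{Z_{\floor{nt}}-\floor{nt}c_n}{g_na_n},\qquad t\ge0,
\end{equation}
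converge in law under $\PP^\xi$ to $Y$, in $\D([0,\infty))$ with the $M_1$-topology. One can replace $M_1$ by $J_1$ in this statement if and only if $\beta=2$ or $p=0$.
\end{thm}

\begin{thm}\label{proba}
The equivalence and the $M_1$-convergence in Theorem \ref{main} remain true if the almost sure convergence of the quenched laws is replaced by their convergence in probability, and \eqref{W} is replaced by $\eps_n\to0$. Moreover, if $\eps_n\to0$, then \eqref{S} is already necessary for $(Z_n-C_n)/B_n$ to have a nondegenerate annealed limit law.
\end{thm}

\noindent{\bf The condition on the walk.}\\
Condition \eqref{W} holds as soon as $\eps_n\log\log n\to0$. It is a restriction only in dimension one.

\begin{thm}\label{walk}
\begin{itemize}
\item[(a)] If the support of $X_1$ generates a group of rank at least two, then $\eps_n=O(1/\log n)$, so that \eqref{W} holds.
\item[(b)] The same is true if $d=1$ and $S_n/n$ converges in law to a symmetric Cauchy variable.
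\item[(c)] Let $d=1$ and $\gamma>0$, and let $X_1$ be symmetric with $\PP(X_1=x)\asymp x^{-2-(\log\log x)^{-\gamma}}$ as $x\to+\infty$. Then $\eps_n\asymp(\log\log n)^{-\gamma}$, and \eqref{W} holds if and only if $\gamma>1$.
\end{itemize}
\end{thm}

Hence, for a genuinely multidimensional walk and an arbitrary scenery, a nondegenerate annealed limit for $Z_n$ implies the quenched functional limit theorem. By (c), this implication is false in dimension one, even when $\eps_n\to0$.

Parts (a) and (b) include all the walks of \cite[Theorem 1]{CGP}. For those walks, if the support of $X_1$ generates $\ZZ^d$, one has $g_n\sim\log n/(\pi A)$ with the constant $A$ of \cite{CGP}. If $\xi_0$ is in the normal domain of attraction of a strictly stable law with characteristic function $\phi$, then \eqref{S} holds with $a(k)=k^{1/\beta}$, $c(k)=0$ and limit $\phi^{\Gamma(\beta+1)}$. We thus obtain the norming and the limit of \cite{CGP} for almost every scenery, in the $M_1$-topology and for every $\beta\in(0,2]$.

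\medskip
\noindent{\bf The condition on the scenery.}\\
One might expect \eqref{S} to mean that $\xi_0$ is attracted to a stable law. This is true for recurrent walks, but not for all transient ones. We call $\beta$ {\it exceptional} if $0<\beta<2$, $0<p<1$ and
$$\sum_{k\ge1}k^{\beta+iy}p^{k-1}=0\qquad\text{for some }y\in\RR.$$
The series defines an entire function of $\beta+iy$, so each walk has at most countably many exceptional indices.

\begin{thm}\label{scenery}
\begin{itemize}
\item[(a)] If $\xi_0$ is in the domain of attraction of a $\beta$-stable law, then \eqref{S} holds with index $\beta$. The converse is true if $\beta$ is not exceptional.
\item[(b)] If $\beta$ is exceptional, some symmetric scenery satisfies \eqref{S} with index $\beta$ and belongs to no domain of attraction.
\item[(c)] The simple random walk on $\ZZ^d$ has exceptional indices if and only if $d\in\{3,4\}$.
\end{itemize}
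\end{thm}

We pass from annealed to quenched convergence by concentration along geometric times. This method is due to Bolthausen and Sznitman \cite{BS} and was applied to RWRS in \cite{GPS}. Here the influence of a site is bounded through its hitting probability, so that no moment of the scenery is needed, and a decomposition of $G_n$ into scales leads to the exact condition \eqref{W}. Its necessity comes from tilting the scenery on disjoint sets attached to different scales. The role of the zeros of a Mellin transform in Theorem \ref{scenery}, and the log-periodic example, are taken from Jacobsen, Mikosch, Rosi\'nski and Samorodnitsky \cite{JMRS}.

The letters $c,C$ denote positive constants which may change from line to line.

\section{Proof of the limit theorem}\label{sec:suff}

\subsection{Local times.}
Let $\R_n:=\{S_0,\dots,S_{n-1}\}$, $R_n:=\#\R_n$, $V_n:=\sum_xN_n(x)^2$ and $H_n:=G_{2n}-G_n$. We denote by $\nu_k$ the law of $S_k$.

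\begin{lem}\label{basic}
We have $r_n\to\infty$ and, for all integers $n,k\ge1$,
\begin{gather}
G_n(x)\le g_n,\quad g_{2n}\le2g_n,\quad I_{2n}\le4I_n,\quad \|H_n\|_\infty\le I_{2n}/n\le4\eps_ng_n,\label{green}\\
\EE[R_n]\le2r_n,\quad \EE[R_n^2]\le8r_n^2,\quad \EE\sum_xN_n(x)^k\le k!\,ng_n^{k-1},\quad \EE[V_n^2]\le6n^2g_n^2.\label{moments}
\end{gather}
With probability at least $1/2$, at least $r_n/32$ sites satisfy $N_n(x)\ge g_n/16$.
\end{lem}

\begin{proof}
Since $\PP(S_n=0)\to0$, we have $r_n\to\infty$. The Markov property at the first visit to $x$ gives $G_n(x)\le g_n$ and $g_n\PP(x\in\R_n)\le G_{2n}(x)$, whence $\EE[R_n]\le2r_n$. The doubling inequalities follow from $G_{2n}=G_n+\nu_n*G_n$. Next, $nH_n\le G_{2n}*G_{2n}\le I_{2n}$ by the Cauchy--Schwarz inequality.

We have $R_n^2\le2\sum_{i<n}\ind_{\{S_i\notin\R_i\}}\#\{S_i,\dots,S_{n-1}\}$, so $\EE[R_n^2]\le2\EE[R_n]^2$. The third bound in \eqref{moments} is obtained by ordering the $k$ visit times, and the fourth follows from $V_n^2\le n\sum_xN_n(x)^3$. Finally,
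$$n=\sum_xN_n(x)\le\frac{g_nR_n}{16}+\frac{V_n}{16g_n}+16g_n\,\#\{x:N_n(x)\ge g_n/16\}.$$
The sum of the first two terms has mean at most $n/4$, so it is at most $n/2$ with probability at least $1/2$.
\end{proof}

By \eqref{green}, $\eps_n\le1$, and $1/4\le\eps_m/\eps_n\le4$ for $n\le m\le2n$. Hence \eqref{W} is equivalent to
\begin{equation}\label{dyadic}
\sum_{k\ge0}\exp(-c/\eps_{2^k})<\infty\qquad\text{for every }c>0,
\end{equation}
and it implies $\eps_n\to0$. In turn, $\eps_n\to0$ implies $g_{2n}/g_n=1+H_n(0)/g_n\to1$, so that the monotone sequence $(g_n)$ is slowly varying.

The next lemma is a weak law for general walks, in the spirit of the strong laws of \cite{Cerny,CGP}.

\begin{lem}\label{lln}
Assume $\eps_n\to0$. Fix $0=t_0<\dots<t_q=1$ and $u_1,\dots,u_q\in\RR$, and set
$$v_x:=\frac1{g_n}\sum_{j=1}^qu_j\big(N_{\floor{nt_j}}(x)-N_{\floor{nt_{j-1}}}(x)\big).$$
Let $f_n$ be continuous functions with $|f_n(v)|\le C(1+v^2)$, which converge locally uniformly to $f$ along a subsequence. Along this subsequence, in probability,
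$$\frac1{r_n}\sum_{x\in\R_n}f_n(v_x)\longrightarrow\sum_{j=1}^q(t_j-t_{j-1})\EE[f(u_jT)].$$
\end{lem}

\begin{proof}
By \eqref{moments} with $k=3$, the sites with $|v_x|>L\ge1$ contribute $O(1/L)$ in $L^1$. Since $\EE[R_n]\le2r_n$, we may therefore assume that $f_n=f$ is bounded and continuous.

We use two classical facts:
$$\PP(S_i\notin\R_i)=\PP(S_1\ne0,\dots,S_i\ne0)\sim1/g_i,\qquad N_i(0)/g_i\Longrightarrow T.$$
They are clear for transient walks. For recurrent walks with slowly varying $(g_n)$, the first follows from the renewal equation and Karamata's Tauberian theorem, and the second is the Darling--Kac theorem \cite{DK}. If $m\sim sn$ with $s>0$, a decomposition according to first visits gives
\begin{equation}\label{mean}
\EE\sum_{x\in\R_m}f\Big(\frac{uN_m(x)}{g_n}\Big)=\sum_{i<m}\PP(S_i\notin\R_i)\,\EE f\Big(\frac{uN_{m-i}(0)}{g_n}\Big)=\big(s\,\EE[f(uT)]+o(1)\big)r_n.
\end{equation}
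In particular $\EE[R_m]\sim sr_n$.

Cut each $[t_{j-1},t_j]$ into $L$ equal pieces. The sum of the sizes of the ranges of the $qL$ corresponding pieces of trajectory, minus $R_n$, is nonnegative and has mean $o(r_n)$. Up to $o(r_n)$ in $L^1$, the sum $\sum_{x\in\R_n}f(v_x)$ is therefore the sum of $qL$ independent variables, one for each piece, of the type appearing in \eqref{mean}. After division by $r_n$, the total mean converges to the announced limit, and the total variance is at most $C/L+o(1)$ by \eqref{moments}. Let $n\to\infty$, then $L\to\infty$.
\end{proof}

\subsection{Admissible normalizations.}
Let $\tau_\eta(y):=\max(-\eta,\min(y,\eta))$ and $\tau:=\tau_1$. Let $\xi'$ be an independent copy of $\xi$. For $t>0$, set
$$K(t):=\EE[1\wedge t^2\xi_0^2],\qquad K^s(t):=\EE[1\wedge t^2(\xi_0-\xi'_0)^2],\qquad \kappa(t):=\EE[\tau(t\xi_0)].$$
As $t\to0$, we have
\begin{equation}\label{kappa}
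\kappa(t)^2=o(K(t)),\qquad\text{and}\qquad K^s(t)\ge K(t)/4\ \text{ for small }t.
\end{equation}
Indeed, if $\EE[\xi_0^2]<\infty$, then $\kappa(t)/t\to0$ and $K(t)/t^2\to\EE[\xi_0^2]$. Otherwise $K(t)/t^2\to\infty$, and $|\kappa(t)|\le tL+(K(t)\PP(|\xi_0|>L))^{1/2}$ for every $L$. The second claim follows from $2(K(t)-\kappa(t)^2)=\EE[(\tau(t\xi_0)-\tau(t\xi'_0))^2]\le4K^s(t)$.

We say that a sequence $(a_n,c_n)$ in $(0,\infty)\times\RR$ is {\it admissible} if
\begin{gather}
\liminf_{n\to\infty}r_nK(1/a_n)>0,\qquad\lim_{\delta\to0}\limsup_{n\to\infty}r_nK(\delta/a_n)=0,\label{adm1}\\
c_n/a_n=\kappa(1/a_n)+O(1/r_n).\label{adm2}
\end{gather}
For such a sequence, we define $W_n$ by \eqref{defW} and we set
$$\zeta_x:=\frac{\xi_x-c_n}{a_n},\qquad\varphi_n(v):=\EE[e^{iv\zeta_0}],\qquad f_n:=r_n(1-\varphi_n),\qquad U_n:=\sum_{i=1}^{\floor{r_n}}\frac{T_i\xi^{(i)}-c_n}{a_n}.$$
Thus $W_n(t)=g_n^{-1}\sum_{i<\floor{nt}}\zeta_{S_i}$. Estimates on these quantities are meant for large $n$.

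\begin{lem}\label{array}
If $(a_n,c_n)$ is admissible, then $a_n\to\infty$, $r_n(c_n/a_n)^2\to0$, and
\begin{equation}\label{zeta}
c\le r_n\EE[1\wedge\zeta_0^2]\le C,\qquad r_n|\EE\tau(\zeta_0)|\le C,\qquad\lim_{L\to\infty}\limsup_{n\to\infty}r_n\PP(|\zeta_0|>L)=0.
\end{equation}
Moreover $|f_n(v)|\le C(1+v^2)$, and $(f_n)$ is relatively compact for locally uniform convergence.
\end{lem}

\begin{proof}
Since $K(t)\le\delta^{-2}K(\delta t)$ for $\delta\le1$, \eqref{adm1} gives $K(1/a_n)\asymp1/r_n$. Hence $a_n\to\infty$, and $e_n:=c_n/a_n$ is $o(r_n^{-1/2})$ by \eqref{kappa} and \eqref{adm2}. The first and third claims in \eqref{zeta} follow, because $\tau$ is Lipschitz and $\PP(|\xi_0|>1/t)\le K(t)$. The second follows from \eqref{adm2} and
$$|\tau(y-e)-\tau(y)+e|\le|e|\,\ind_{\{|y|>1/2\}}\qquad(|e|\le1/2).$$

Now write
$$f_n(v)=-ivr_n\EE\tau(\zeta_0)+r_n\EE\big[1-e^{iv\zeta_0}+iv\tau(\zeta_0)\big].$$
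The last integrand is bounded by $C(1+v^2)(1\wedge\zeta_0^2)$. On $\{|\zeta_0|\le L\}$, its derivative in $v$ is bounded by $(|v|+L+1)(1\wedge\zeta_0^2)$. The event $\{|\zeta_0|>L\}$ contributes at most $(2+|v|)r_n\PP(|\zeta_0|>L)$. We conclude by \eqref{zeta} and the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Scheme of the proof.}\label{scheme}
Set
$$\theta_k:=\min_{0\le j\le k}\big(1/\eps_{2^j}+k-j\big).$$
We have $1\le\theta_k\le k+1$, and $\theta_k\to\infty$ if $\eps_n\to0$. Since $e^{-c\theta_k}\le\sum_{j\le k}e^{-c/\eps_{2^j}}e^{-c(k-j)}$, condition \eqref{W} implies $\sum_ke^{-c\theta_k}<\infty$ for every $c>0$. The limit theorem rests on two propositions.

\begin{prop}\label{annealed}
Assume that $\eps_n\to0$ and that $(a_n,c_n)$ is admissible. Suppose that $f_n\to f$ locally uniformly along a subsequence. Then there is a L\'evy process $Y_f$ with $\EE[e^{iuY_f(1)}]=\exp(-\EE[f(uT)])$. Along the subsequence and under $\PP$, we have $U_n\Rightarrow Y_f(1)$, and $W_n\Rightarrow Y_f$ in $(\D([0,1]),M_1)$.
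\end{prop}

\begin{prop}\label{concentration}
Assume that $\eps_n\to0$ and that $(a_n,c_n)$ is admissible. Let $F:\D([0,1])\to[0,1]$ be measurable and $1$-Lipschitz for the uniform norm. For every $\delta>0$, there are $c,C>0$ such that
$$\PP\big(|\EE^\xi F(W_{2^k})-\EE F(W_{2^k})|>\delta\big)\le Ce^{-c\theta_k}\qquad\text{for all }k.$$
\end{prop}

Let us deduce the $M_1$-convergence in Theorems \ref{main} and \ref{proba}, and hence (ii)$\Rightarrow$(i). Assume $\eps_n\to0$ and \eqref{S}, and take $a_n,c_n$ as in Theorem \ref{main}. By the classical description of domains of attraction \cite[XVII.5]{Feller},
$$k\,\EE\big[1\wedge(\delta T\xi_0/a(k))^2\big]\longrightarrow c\,\delta^\beta\qquad(\delta>0),$$
for some $c>0$. Moreover,
\begin{equation}\label{compare}
\EE[1\wedge T^2]\,K(t)\le\EE[1\wedge(tT\xi_0)^2]\le\EE[1\vee T^2]\,K(t).
\end{equation}
Thus \eqref{adm1} holds, and $(a_n,a_n\kappa(1/a_n))$ is admissible. The sums $U_n$ built with this centering are tight by Lemma \ref{array} and Proposition \ref{annealed}. Those built with $c_n$ converge in law to $Y(1)$ by \eqref{S}. Their deterministic difference is therefore bounded, which is \eqref{adm2}. So $(a_n,c_n)$ is admissible, every $Y_f$ has the law of $Y$, and $W_n\Rightarrow Y$ on $[0,1]$ under $\PP$.

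The $M_1$-distance is separable and is bounded by the uniform distance \cite[Chapter 12]{Whitt}. Hence weak convergence is determined by countably many functionals as in Proposition \ref{concentration}. Under \eqref{W}, the Borel--Cantelli lemma gives $W_{2^k}\Rightarrow Y$ on $[0,1]$ under $\PP^\xi$, for almost every $\xi$.

Fix such a $\xi$ and $L\ge1$. For each $n$, let $N$ be the power of two for which $s_n:=n/N$ belongs to $(1/(4L),1/(2L)]$. There are deterministic $\alpha_n>0$ and $e_n\in\RR$ such that
$$W_n(t)=\alpha_nW_N(s_nt)+e_n\floor{nt}/n,\qquad0\le t\le L.$$
Consider a subsequence along which $s_n\to s$. Under $\PP$, we have $W_n(1)\Rightarrow Y(1)$ and $W_N(s_n)\Rightarrow Y(s)$. By convergence of types, $(\alpha_n,e_n)$ tends to some $(\alpha,e)$ such that $\alpha Y(s)+e$ has the law of $Y(1)$. The L\'evy process $(\alpha Y(st)+et)_t$ then has the law of $Y$. Since $Y$ is a.s.\ continuous at $sL$, the continuous mapping theorem shows that $W_n$ converges to this process on $[0,L]$ under $\PP^\xi$. This proves the convergence of the whole sequence.

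If we only know that $\eps_n\to0$, every subsequence has a further subsequence along which the quenched laws of $W_N$ converge almost surely. The same argument then gives convergence in probability.

\subsection{Proof of Proposition \ref{annealed}.}
We have
$$U_n=\sum_{i\le r_n}T_i\,\frac{\xi^{(i)}-c_n}{a_n}+\frac{c_n}{a_n}\sum_{i\le r_n}(T_i-1).$$
The second term tends to $0$ in $L^2$ by Lemma \ref{array}. The characteristic function of the first is $(1-\EE[f_n(uT)]/r_n)^{\floor{r_n}}$, which tends to the continuous function $\exp(-\EE[f(uT)])$. The limit law is infinitely divisible, as a limit of sums of i.i.d.\ variables. This defines $Y_f$.

With $v_x$ as in Lemma \ref{lln},
$$\EE\Big[e^{i\sum_ju_j(W_n(t_j)-W_n(t_{j-1}))}\,\Big|\,S\Big]=\prod_{x\in\R_n}\Big(1-\frac{f_n(v_x)}{r_n}\Big).$$
The factors have modulus at most one and $\mathrm{Re}f_n\ge0$. So this product differs from $\exp(-r_n^{-1}\sum_{x\in\R_n}f_n(v_x))$ by at most $r_n^{-2}\sum_{x\in\R_n}|f_n(v_x)|^2$, whose mean is $O(1/r_n)$ by \eqref{moments}. Lemma \ref{lln} now gives the convergence of the finite-dimensional distributions.

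For tightness, fix $\eta\in(0,1]$ and write
\begin{equation}\label{decomp}
\frac1{g_n}\sum_{j<i}\zeta_{S_j}=M_i+\frac{i\,\EE\tau_\eta(\zeta_0)}{g_n}+\frac1{g_n}\sum_{j<i}\big(\zeta_{S_j}-\tau_\eta(\zeta_{S_j})\big),
\end{equation}
where $M_i:=g_n^{-1}\sum_{j<i}(\tau_\eta(\zeta_{S_j})-\EE\tau_\eta(\zeta_0))$. By \eqref{zeta}, both $\PP(|\zeta_0|>\eta)$ and $|\EE\tau_\eta(\zeta_0)|$ are at most $C\eta^{-2}/r_n$. In particular, the middle term in \eqref{decomp} is bounded by $C\eta^{-2}i/n$.

We control $M$ by the argument of Newman and Wright \cite{NW}. For $\lambda>0$, let $A_i:=\{\max_{j\le i}M_j\ge\lambda\}$. Then
$$\sum_{i<m}\ind_{A_i}(M_{i+1}-M_i)\le(M_m-\lambda)\ind_{A_m}.$$
Given $S$, both $\ind_{A_i}$ and the centered variable $M_{i+1}-M_i$ are nondecreasing functions of the scenery. By Harris' inequality the left-hand side has nonnegative mean, so $\lambda\PP(A_m)\le\EE[M_m\ind_{A_m}]$. The same holds for $-M$. Integrating as in Doob's inequality and using \eqref{moments}, we get for $m\le n$
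\begin{equation}\label{doob}
\EE\max_{i\le m}M_i^4\le C\,\EE M_m^4\le C\,\EE\Big[\frac{\eta^2\sum_xN_m(x)^4}{r_ng_n^4}+\frac{V_m^2}{r_n^2g_n^4}\Big]\le C\Big(\eta^2\frac mn+\frac{m^2}{n^2}\Big),
\end{equation}
with $C$ independent of $\eta$.

Let $w(W_n,\delta)$ be the supremum of the distance from $W_n(t)$ to the segment with endpoints $W_n(t')$ and $W_n(t'')$, over $t'\le t\le t''\le t'+\delta$ in $[0,1]$. Every such triple lies in one of the $O(1/\delta)$ windows $[j\delta,(j+2)\delta]$. A window contains at most $m:=\lceil3\delta n\rceil$ steps, and by stationarity it suffices to consider the first one. The probability that two distinct sites with $|\zeta_x|>\eta$ are visited in the window is at most
$$\EE[R_m^2]\,\PP(|\zeta_0|>\eta)^2\le C\eta^{-4}(r_m/r_n)^2,$$
and $r_m/r_n\to3\delta$. If at most one such site is visited, the last term in \eqref{decomp} is monotone on the window. Hence, for $\lambda>0$ and $\delta$ small compared with $\lambda\eta^2$,
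$$\limsup_{n\to\infty}\PP(w(W_n,\delta)>\lambda)\le C\eta^{-4}\delta+C\lambda^{-4}(\eta^2+\delta).$$
This tends to $0$ when $\delta\to0$ and then $\eta\to0$. On an interval of length $\delta$, the process stays within $w(W_n,\delta)$ of the segment joining its end values. So its supremum and its oscillations near $0$ and $1$ are controlled by $w(W_n,\delta)$ and the finite-dimensional distributions. These are the conditions for $M_1$-tightness \cite[Theorem 12.12.3]{Whitt}.\qed

\subsection{Proof of Proposition \ref{concentration}.}
Let $n:=2^k$ with $k$ large, $\theta:=\theta_k$, $j_0:=k-\floor{\theta/2}\ge0$ and $m:=2^{j_0}$. We first remove the initial $m$ steps, by setting $W'_n(t):=g_n^{-1}\sum_{m\le i<\floor{nt}}\zeta_{S_i}$. By \eqref{decomp} and \eqref{doob} with $\eta=1$,
$$\EE\big[1\wedge\|W_n-W'_n\|_\infty\big]\le C\big((m/n)^{1/4}+r_m/r_n\big)\le Ce^{-c\theta},$$
where we used $g_n/g_m\le C(n/m)^{1/2}$, a consequence of slow variation. By Markov's inequality, it remains to prove the concentration bound for $\Phi(\xi):=\EE^\xi F(W'_n)$.

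Let $N'(x):=N_n(x)-N_m(x)$ and
$$h(x):=\frac{G_{2n}(x)-G_m(x)}{g_n}=\frac1{g_n}\sum_{j=j_0}^kH_{2^j}(x).$$
Clearly $\EE[N'(x)]\le g_nh(x)$. The Markov property at the first visit to $x$ from time $m$ on also gives $\PP(N'(x)>0)\le h(x)$. Therefore, replacing $\zeta_x$ by $\zeta'_x$ changes $\Phi$ by at most
\begin{equation}\label{influence}
\EE^\xi\big[1\wedge(N'(x)|\zeta_x-\zeta'_x|/g_n)\big]\le h(x)\,(1\wedge|\zeta_x-\zeta'_x|).
\end{equation}

For $j_0\le j\le k$ we have $1/\eps_{2^j}\ge\theta/2$, so $H_{2^j}\le8g_n/\theta$ by \eqref{green}. Thus $y:=\theta h/8$ can be written as $\sum_{s=0}^{k-j_0}y_s$, where $y_s:=\theta H_{2^{k-s}}/(8g_n)$ satisfies
$$0\le y_s\le1,\qquad\sum_xy_s(x)=2^{-s}\theta r_n/8.$$
If $y(x)>s+1$, then $\sum_{s'\ge s}y_{s'}(x)>1$. So at most $2^{-s}\theta r_n$ sites satisfy $y(x)>s+1$. Since $\sum_xy(x)\le\theta r_n$ and $e^{1/2}<2$, we obtain
\begin{equation}\label{expsum}
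\sum_xy(x)^2e^{y(x)/2}\le C\theta r_n.
\end{equation}

Reveal the scenery one site at a time, and let $\Delta_x$ be the increment of the Doob martingale of $\Phi$ at the site $x$. By \eqref{influence} and \eqref{zeta}, $|\Delta_x|\le h(x)$, and the conditional variance of $\Delta_x$ is at most $Ch(x)^2/r_n$. For $|\lambda|\le1/16$ we have $|\lambda\theta\Delta_x|\le y(x)/2$, so the conditional mean of $e^{\lambda\theta\Delta_x}$ is at most $\exp(C\lambda^2y(x)^2e^{y(x)/2}/r_n)$. By \eqref{expsum},
$$\EE\big[e^{\lambda\theta(\Phi-\EE\Phi)}\big]\le e^{C\lambda^2\theta}.$$
Chernoff's bound, with $|\lambda|$ small depending on $\delta$, ends the proof.\qed

\subsection{The $J_1$-topology.}
If $\beta=2$, then $Y$ is continuous, and $M_1$-convergence to a continuous function is locally uniform. If $p=0$, then $g_n=T=1$ and the $\xi_{S_i}$ are i.i.d.\ under $\PP$. Annealed $J_1$-convergence is then Skorokhod's invariance principle, and the argument of Section \ref{scheme} applies with the $J_1$-distance.

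Let now $\beta<2$ and $p>0$. There is $b>0$ such that $r_n\PP(T|\xi_0|>ya_n)\to by^{-\beta}$ for $y>0$, and the largest absolute jump of $Y$ on $[0,1]$ has distribution function $\exp(-by^{-\beta})$. The largest absolute jump of $W_n$ is $\max_{x\in\R_n}|\xi_x|/(g_na_n)+o(1)$, and $R_n/r_n\to1$ in probability by Lemma \ref{lln}. Quenched $J_1$-convergence would imply annealed $J_1$-convergence, and hence
$$r_n\PP(|\xi_0|>yg_na_n)\longrightarrow by^{-\beta}\qquad\text{for all }y>0.$$
If $p=1$, then $g_n\to\infty$, and this contradicts \eqref{adm1}. If $p<1$, then $g_n\to1/(1-p)$, and Fatou's lemma gives
$$b=\lim_nr_n\PP(T|\xi_0|>a_n)\ge b\,\EE\big[(T/(1-p))^\beta\big]>b,$$
which is absurd.

\section{Proof of the necessity of the conditions}

\subsection{Scheme of the proof.}
We use two propositions, which are valid for every walk.

\begin{prop}\label{norming}
Suppose that $(Z_n-C_n)/B_n$ has a nondegenerate limit law under $\PP$. Then $a_n:=B_n/g_n$ and $c_n:=a_n\kappa(1/a_n)$ form an admissible sequence.
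\end{prop}

For $B\subset\ZZ^d$, we write $\xi_B:=(\xi_x,x\in B)$ and $G_n(B):=\sum_{x\in B}G_n(x)$.

\begin{prop}\label{tilt}
Let $(a_n,c_n)$ be admissible. There are positive constants $u,\eta_0,\delta_0,D_0$ and an integer $n_0$ with the following property. Set
$$F_n:=\EE^\xi[e^{iuW_n(1)}]-\EE[e^{iuW_n(1)}].$$
If $n\ge n_0$, $0<\eta\le\eta_0$, and $B$ is a finite set with $G_n(B)\ge n/256$, then
$$\PP\big(|\EE[F_n\mid\xi_B]|>\delta_0\eta\big)\ge\frac{(\delta_0\eta)^2}4\exp\Big(-D_0\eta^2\,\frac{\#B}{r_n}\Big).$$
\end{prop}

Let us complete the proofs of Theorems \ref{main} and \ref{proba} from these results.

\medskip
\noindent{\it Necessity of \eqref{S} when $\eps_n\to0$.}
Let $\mu$ be a nondegenerate annealed limit of $(Z_n-C_n)/B_n$. With the sequence of Proposition \ref{norming}, we have $(Z_n-C_n)/B_n=W_n(1)+e_n$ for some deterministic $e_n$. By Lemma \ref{array} and Proposition \ref{annealed}, every subsequence has a further one along which $W_n(1)$ and $U_n$ have the same limit law. Hence $U_n+e_n\Rightarrow\mu$. Since $r_1=1$, $r_{n+1}\le r_n+1$ and $r_n\to\infty$, the sequence $\floor{r_n}$ takes every positive integer value. This gives \eqref{S}.

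\medskip
\noindent{\it The quenched limit is deterministic.}
Assume (i), or its version in probability. The annealed laws converge to the mean of the quenched limit, which is nondegenerate. So Proposition \ref{norming} applies, and $g_n/B_n=1/a_n\to0$. Replacing the scenery by $0$ on a finite set $B$ changes $Z_n/B_n$ by at most $\sum_{x\in B}|\xi_x|/a_n$ in $L^1(\PP^\xi)$. The characteristic function of the quenched limit is therefore measurable for the tail $\sigma$-field of $\xi$, and is deterministic by Kolmogorov's zero-one law. It follows that
\begin{equation}\label{Fzero}
F_n\to0\quad\text{almost surely (respectively, in probability).}
\end{equation}

\noindent{\it Choice of scales.}
For an integer $\ell\ge2$, let $\K_\ell:=\{k\ge0:\eps_{2^k}\ge1/\ell\}$. We call $k\ge1$ {\it regular} if $I_{2^k}\ge\frac32I_{2^{k-1}}$. If $k\ge1$ is not regular, then $\eps_{2^{k-1}}\ge\frac43\eps_{2^k}$. Since $\eps_n\le1$, descending from any $k\in\K_\ell$ leads to $0$ or to a regular element of $\K_\ell$ in at most $C\log\ell$ steps. Thus
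\begin{equation}\label{count}
\#\K_\ell\le C(\log\ell)\big(1+\#\{k\in\K_\ell:k\text{ is regular}\}\big).
\end{equation}

Let $k\in\K_\ell$ be regular, $n:=2^k$ and $H:=G_n-G_{n/2}$. We have $\|H\|_1=n/2$, $\|H\|_\infty\le2I_n/n$ by \eqref{green}, and $\|H\|_2^2\ge(1-\sqrt{2/3})^2I_n\ge I_n/32$. Set
$$B(k):=\{x:H(x)\ge I_n/(32n)\}.$$
The complement of $B(k)$ contributes at most $I_n/64$ to $\|H\|_2^2$, so $B(k)$ contributes at least $I_n/64$. Consequently
\begin{equation}\label{sets}
G_n(B(k))\ge\sum_{x\in B(k)}H(x)\ge\frac n{128},\qquad\#B(k)\le\frac{16n^2}{I_n}\le16\,\ell\,r_n.
\end{equation}

\noindent{\it Necessity of $\eps_n\to0$.}
If $\eps_n\not\to0$, some $\K_\ell$ is infinite, and it contains infinitely many regular elements by \eqref{count}. For these, \eqref{sets} and Proposition \ref{tilt} show that $\EE|F_{2^k}|$ stays bounded away from $0$. As $|F_n|\le2$, this contradicts \eqref{Fzero}. Theorem \ref{proba} is proved.

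\medskip
\noindent{\it Necessity of \eqref{W}.}
Assume (i). We now know that $\eps_n\to0$, so $r_{2n}/r_n\to2$. Suppose that \eqref{dyadic} fails. Grouping its terms according to the integer part of $1/\eps_{2^k}$, we find $b>0$ such that $\#\K_\ell\ge e^{b\ell}$ for arbitrarily large $\ell$. Take such an $\ell$, large enough for what follows.

By \eqref{count}, we can choose regular elements $k_1<\dots<k_q$ of $\K_\ell$ with
$$q\ge e^{b\ell/2},\qquad k_1\ge\ell,\qquad k_{i+1}-k_i\ge\ell.$$
Set $n_i:=2^{k_i}$, so that $r_{n_{i+1}}\ge\ell^2r_{n_i}$. By \eqref{sets}, the union of the $B(k_j)$ with $j<i$ has at most $32r_{n_i}/\ell$ points. Its $G_{n_i}$-mass is thus at most $32n_i/\ell\le n_i/256$. Hence the disjoint sets $B'_i:=B(k_i)\setminus\bigcup_{j<i}B(k_j)$ satisfy $G_{n_i}(B'_i)\ge n_i/256$.

Fix $\eta\in(0,\eta_0]$ with $16D_0\eta^2\le b/4$, and let $\delta:=\delta_0\eta$. These numbers do not depend on $\ell$. The events
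$$A_i:=\{|\EE[F_{n_i}\mid\xi_{B'_i}]|>\delta\}$$
are independent, and Proposition \ref{tilt} gives $\Sigma:=\sum_i\PP(A_i)\ge\frac14\delta^2e^{b\ell/4}\ge1$. Let $A'_i:=A_i\cap\{|F_{n_i}|>\delta/2\}$. From
$$\delta\,\PP(A_i)\le\EE[|F_{n_i}|\ind_{A_i}]\le\tfrac\delta2\PP(A_i)+2\PP(A'_i)$$
we get $\PP(A'_i)\ge\delta\,\PP(A_i)/4$. By the Cauchy--Schwarz inequality,
$$\PP\Big(\sup_{n\ge2^\ell}|F_n|>\frac\delta2\Big)\ge\frac{\big(\sum_i\PP(A'_i)\big)^2}{\EE\big[(\sum_i\ind_{A_i})^2\big]}\ge\frac{(\delta\Sigma/4)^2}{\Sigma+\Sigma^2}\ge\frac{\delta^2}{32}.$$
Since $\ell$ is arbitrarily large, this contradicts \eqref{Fzero}. Theorem \ref{main} is proved.

\subsection{Proof of Proposition \ref{norming}.}
Set
$$D(t):=\EE[1-\cos(t(\xi_0-\xi'_0))]\in[0,1],\qquad Q_n(u):=\sum_xD(uN_n(x)/B_n).$$
The variables $B_n^{-1}\sum_xN_n(x)(\xi_x-\xi'_x)$ are tight, so their characteristic functions are equicontinuous. These functions are real and at most $\EE[e^{-Q_n(u)}]$. Hence $\sup_n\EE[1\wedge Q_n(u)]\to0$ as $u\to0$. Averaging the inequality $Q_n(u)\le2Q_n(u')+2Q_n(u-u')$ over $|u'|\le\delta$, after truncation at $1$, gives
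$$1\wedge\sup_{|u|\le\delta}Q_n(u)\le\frac2\delta\int_{-2\delta}^{2\delta}\big(1\wedge Q_n(u')\big)\,du'.$$
So this supremum tends to $0$ in probability as $\delta\to0$, uniformly in $n$.

On the other hand, $1-(\sin y)/y\ge c(1\wedge y^2)$. By Lemma \ref{basic}, with probability at least $1/2$,
$$\frac1\delta\int_0^\delta Q_n(u)\,du\ge c\sum_xK^s\Big(\frac{\delta N_n(x)}{B_n}\Big)\ge c\,r_nK^s\Big(\frac\delta{16a_n}\Big).$$
Thus $\sup_nr_nK^s(\delta/a_n)\to0$ as $\delta\to0$. Since $r_n\to\infty$ and $K^s$ is positive and nondecreasing, we have $a_n\to\infty$. Now \eqref{kappa} gives the second condition in \eqref{adm1}.

With our choice of $c_n$, the estimates in the proof of Lemma \ref{array} give $\EE[1\wedge\zeta_0^2]+|\EE\tau(\zeta_0)|\le CK(1/a_n)$, and then $|1-\varphi_n(v)|\le CK(1/a_n)(1+v^2)$. By \eqref{moments},
$$|1-\EE e^{iuW_n(1)}|\le\EE\sum_{x\in\R_n}|1-\varphi_n(uN_n(x)/g_n)|\le C(1+u^2)\,r_nK(1/a_n).$$
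If $r_nK(1/a_n)\to0$ along a subsequence, then $W_n(1)\to0$ in probability along it, and the limit law of $(Z_n-C_n)/B_n$ is degenerate. This proves the first condition in \eqref{adm1}. Condition \eqref{adm2} holds by definition.\qed

\subsection{Proof of Proposition \ref{tilt}.}
By \eqref{zeta}, we can fix $L\ge1$ such that $\chi(y):=y\ind_{\{|y|\le L\}}$ satisfies
$$\sigma_n^2:=\EE[\chi(\zeta_0)^2]\asymp1/r_n,\qquad|\EE\chi(\zeta_0)|\le C/r_n.$$
Let $\psi:=\chi-\EE\chi(\zeta_0)$ and $\eta_0:=1/(2L)$. For $0\le\eta\le\eta_0$, the variable
$$\Lambda_\eta:=\prod_{x\in B}\big(1+\eta\psi(\zeta_x)\big)$$
is a probability density, and $\EE[\Lambda_\eta^2]\le\exp(D_0\eta^2\#B/r_n)$ for some constant $D_0$. We show that this change of measure moves the characteristic function of $W_n(1)$ by an amount of order $\eta$.

Set
$$\gamma_n(v):=\EE[\psi(\zeta_0)e^{iv\zeta_0}]=\EE[\chi(\zeta_0)(e^{iv\zeta_0}-1)]+(1-\varphi_n(v))\,\EE\chi(\zeta_0).$$
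By Lemma \ref{array},
\begin{equation}\label{gamma}
|\gamma_n(v)|\le|v|\sigma_n^2+C\frac{1+v^2}{r_n^2},\qquad|\gamma_n(v)-iv\sigma_n^2|\le Lv^2\sigma_n^2+C\frac{1+v^2}{r_n^2}.
\end{equation}
Let $u\in(0,1]$ and $v_x:=uN_n(x)/g_n$, so that $\sum_xv_x=ur_n$ and $\EE\sum_xv_x^2\le2u^2r_n$. Put
$$\Gamma:=\sum_{x\in\R_n}|\gamma_n(v_x)|,\qquad\Theta:=\sum_{x\in\R_n}|1-\varphi_n(v_x)|.$$
By \eqref{gamma} and \eqref{moments}, $\Gamma$ is at most $Cu$ plus a variable whose $L^2$-norm is $O(1/r_n)$. Since $1+v_x^2\le2v_x^2/u$ when $v_x>\sqrt u$, we also have
$$\limsup_n\EE[\Theta]\le\omega(u):=2\limsup_n\sup_{|v|\le\sqrt u}|f_n(v)|+Cu.$$
The $f_n$ are equicontinuous and vanish at $0$, so $\omega(u)\to0$ as $u\to0$.

Consider the polynomial
$$P(\eta):=\EE[\Lambda_\eta e^{iuW_n(1)}\mid S]=\prod_{x\in\R_n}\big(\varphi_n(v_x)+\eta\ind_B(x)\gamma_n(v_x)\big).$$
For $\eta\in[0,\eta_0]$, each factor is a value of a characteristic function and has modulus at most one. Hence $|P''|\le\Gamma^2$ on this interval, and
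$$\Big|P(\eta)-P(0)-\eta\sum_{x\in B\cap\R_n}\gamma_n(v_x)\Big|\le\eta\,\Gamma\min(2,\Theta)+\eta^2\Gamma^2.$$
Taking expectations and using \eqref{gamma}, we obtain
$$|\EE[\Lambda_\eta F_n]|=|\EE[P(\eta)-P(0)]|\ge\eta\Big(\frac{u\sigma_n^2G_n(B)}{g_n}-Cu^2-Cu\,\omega(u)-o(1)\Big),$$
where $o(1)$ is uniform in $B$ and $\eta$. Since $\sigma_n^2G_n(B)/g_n\ge\sigma_n^2r_n/256\ge c$, we can fix $u$ small, and then $\delta_0$ and $n_0$, so that the right-hand side is at least $2\delta_0\eta$ for $n\ge n_0$.

Let $A:=\{|\EE[F_n\mid\xi_B]|>\delta_0\eta\}$. As $\Lambda_\eta$ is a function of $\xi_B$ and $|F_n|\le2$,
$$2\delta_0\eta\le\delta_0\eta+2\EE[\Lambda_\eta\ind_A]\le\delta_0\eta+2\big(\EE[\Lambda_\eta^2]\,\PP(A)\big)^{1/2}.$$
The proposition follows.\qed

\section{Proof of Theorem \ref{walk}}

Replacing $\ZZ^d$ by a subgroup, we may assume that the support of $X_1$ generates $\ZZ^d$. Let $\varphi_X$ be the characteristic function of $X_1$, and set $\rho:=|1-\varphi_X|$, $\sigma:=\mathrm{Re}(1-\varphi_X)$ and $Q:=[-\pi,\pi]^d$. In $Q$, the function $\rho$ vanishes only at $0$.

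For $\lambda=1/n$, the function $G^\lambda:=\sum_{k\ge0}(1+\lambda)^{-k-1}\nu_k$ satisfies
$$e^{-1}G_n\le G^\lambda\le\sum_{j\ge0}2^{-j}\,\nu_{jn}*G_n.$$
So $G^\lambda(0)\asymp g_n$ and $\|G^\lambda\|_2^2\asymp I_n$. Its Fourier transform is $1/(\lambda+1-\varphi_X)$, and $|\lambda+1-\varphi_X|\asymp\lambda+\rho$. Therefore
\begin{equation}\label{fourier}
g_n\asymp\int_Q\frac{\lambda+\sigma}{(\lambda+\rho)^2},\qquad\frac{I_n}n\asymp M(\lambda):=\int_Q\frac\lambda{(\lambda+\rho)^2}.
\end{equation}

\noindent{\it Proof of (a).}
Here $d\ge2$. For $|z|=1$ we have $1-z^2=2(1-z)-(1-z)^2$ and $|1-z|^2=2\,\mathrm{Re}(1-z)$. Hence
\begin{equation}\label{double}
\rho(2w)\le2\rho(w)+2\sigma(w)\le4\rho(w).
\end{equation}
On $Q\setminus\frac12Q$, the function $\rho$ is bounded away from $0$. On $\frac12Q$, we use \eqref{double} and the substitution $w'=2w$, which produces a factor $2^{-d}\le1/4$. This gives $M(\lambda)\le C\lambda+M(4\lambda)$ for all $\lambda>0$, and so $M(\lambda)\le C4^j\lambda+M(4^j\lambda)$ for all $j\ge0$. Take $\lambda=1/n$ and sum over $0\le j\le\log_4n$. Since $\sum_{j\ge0}4^j\lambda(4^j\lambda+\rho)^{-2}\le C/(\lambda+\rho)$, we get
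$$M(1/n)\log n\le C+CJ,\qquad\text{where }J:=\int_Q\frac1{\lambda+\rho}.$$

It remains to prove that $J\le Cg_n$. The set $Q\setminus\frac12Q$ contributes at most $C$ to $J$. The set $\{\sigma\ge\rho/2\}$ contributes at most $Cg_n$, by \eqref{fourier}. On the rest of $\frac12Q$, \eqref{double} gives $\rho(2w)\le3\rho(w)$, so the same substitution bounds its contribution by $3\cdot2^{-d}J\le\frac34J$. Thus $J\le Cg_n$, and $\eps_n\asymp M(1/n)/g_n=O(1/\log n)$.

\medskip
\noindent{\it Proof of (b).}
We have $1-\varphi_X(w)\sim a|w|$ at $0$, for some $a>0$. Then \eqref{fourier} gives $g_n\asymp\log n$ and $I_n\asymp n$.

\medskip
\noindent{\it Proof of (c).}
The function $L(x):=\exp(\log x/(\log\log x)^\gamma)$ is slowly varying. By symmetry and Karamata's theorem, $\sigma(w)=\rho(w)\asymp|w|/L(1/|w|)$ near $0$. Define $x_n$ by $x_nL(x_n)=n$. Splitting the integrals in \eqref{fourier} at $|w|=1/x_n$, we find
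$$\frac{I_n}n\asymp\frac n{x_n}=L(x_n),\qquad g_n\asymp L(x_n)+\int_{16}^{x_n}\frac{L(x)}x\,dx\sim L(x_n)(\log\log x_n)^\gamma.$$
The last equivalence holds because the derivative of $L(x)(\log\log x)^\gamma$ is equivalent to $L(x)/x$. Since $\log x_n\sim\log n$, we get $\eps_n\asymp(\log\log n)^{-\gamma}$. Finally, $\sum_k\exp(-c(\log k)^\gamma)$ converges for every $c>0$ if and only if $\gamma>1$.\qed

\section{Proof of Theorem \ref{scenery}}

Note first that $\PP(T\ge1)>0$, so that
\begin{equation}\label{tails}
\PP(\pm\xi_0>x)\le C\,\PP(\pm T\xi_0>x)\qquad(x>0).
\end{equation}
Moreover, $\EE[T^s]$ equals $\Gamma(1+s)$ if $p=1$, and $(1-p)^{1+s}\sum_kk^sp^{k-1}$ if $p<1$. Thus $\beta\in(0,2)$ is exceptional if and only if $\EE[T^{\beta+iy}]=0$ for some real $y$.

\medskip
\noindent{\it Proof of (a).}
A nonconstant variable $X$ is attracted to the normal law if and only if $\PP(|X|>1/t)=o(\EE[1\wedge t^2X^2])$ as $t\to0$ \cite[XVII.5]{Feller}. By \eqref{compare} and \eqref{tails}, this property passes from $T\xi_0$ to $\xi_0$. It passes from $\xi_0$ to $T\xi_0$ by dominated convergence, since $\PP(T|\xi_0|>1/t\mid T)\le K(tT)\le(1\vee T^2)K(t)$. This settles the case $\beta=2$.

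For $\beta<2$, attraction to a $\beta$-stable law means that $\PP(|X|>x)$ is regularly varying of index $-\beta$ and that $\PP(X>x)/\PP(|X|>x)$ converges. If $\xi_0$ has this property, Potter's bounds and dominated convergence give Breiman's relation
\begin{equation}\label{breiman}
\PP(\pm T\xi_0>x)=\EE[T^\beta]\,\PP(\pm\xi_0>x)+o(\PP(|\xi_0|>x)),
\end{equation}
so $T\xi_0$ has it too.

For the converse we use the following result of \cite[Section 4]{JMRS}. Let $T>0$ have a moment of order larger than $\beta$, with $\EE[T^{\beta+iy}]\ne0$ for all real $y$, and let $X\ge0$ be independent of $T$. If the tail of $TX$ is regularly varying of index $-\beta$, then so is the tail of $X$, and $\PP(TX>x)\sim\EE[T^\beta]\PP(X>x)$.

Assume \eqref{S} with a non-exceptional $\beta<2$. Taking $X=|\xi_0|$ gives the regular variation. If the two tails of $T\xi_0$ are of the same order, taking for $X$ the positive and negative parts of $\xi_0$ gives the convergence of the ratio. If one tail of $T\xi_0$ is negligible, so is the corresponding tail of $\xi_0$, by \eqref{tails}.

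\medskip
\noindent{\it Proof of (b).}
Let $\EE[T^{\beta+iy}]=0$, so that $y\ne0$. For small $\eta>0$, there is a symmetric variable $\xi_0$ with
$$\PP(|\xi_0|>x)=\tfrac12x^{-\beta}\big(1+\eta\cos(y\log x)\big),\qquad x\ge1.$$
This tail is of order $x^{-\beta}$ and is not regularly varying, so $\xi_0$ belongs to no domain of attraction. Since $T$ has an exponential tail,
$$2x^\beta\,\PP(T|\xi_0|>x)=\EE[T^\beta]+\eta\,\mathrm{Re}\big(x^{-iy}\EE[T^{\beta+iy}]\big)+o(1)\longrightarrow\EE[T^\beta].$$
Hence \eqref{S} holds with index $\beta$.

\medskip
\noindent{\it Proof of (c).}
Let $p_d$ be the return probability of the simple random walk on $\ZZ^d$. We have $p_1=p_2=1$ and (see \cite[Section 5.9]{Finch})
$$0.340<p_3<0.341,\qquad0.193<p_4<0.194,\qquad p_5<0.14.$$
With $U$ uniform on $[0,2\pi]$, Fourier inversion gives
$$\frac1{1-p_d}=\int_0^\infty e^{-t}\,\EE\big[e^{(t/d)\cos U}\big]^d\,dt,$$
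which is nonincreasing in $d$ by Jensen's inequality. For $d\ge5$ we thus have $p<0.14$, and
$$\sum_{k\ge2}k^2p^{k-1}=\frac{1+p}{(1-p)^3}-1<1.$$
The term $k=1$ then dominates the series, and no index is exceptional.

For $d\in\{3,4\}$, we use Bohr's method of twisting a Dirichlet series. Let $\lambda$ be the Liouville function, that is, the completely multiplicative function equal to $-1$ at every prime. Consider the entire function $E(s):=\sum_k\lambda(k)k^sp^{k-1}$. We have $E(0)\ge1-p/(1-p)>0$. Since $\lambda(2)=\lambda(3)=\lambda(5)=-1$,
$$E(2)\le\frac{1+p}{(1-p)^3}-2(4p+9p^2+25p^4).$$
This is at most $4.69-5.46$ for $d=3$, and at most $2.281-2.283$ for $d=4$. So $E$ has a real zero in $(0,2)$.

The logarithms of the primes are rationally independent. By Kronecker's theorem, there are real numbers $y_j$ such that $k^{iy_j}\to\lambda(k)$ for every $k$. Then $\sum_kk^{s+iy_j}p^{k-1}\to E(s)$ locally uniformly in $s\in\mathbb C$. By Hurwitz's theorem, for large $j$ this function has a zero with real part in $(0,2)$. That real part is an exceptional index.\qed

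\end{document}
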